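\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\Im{\mathop{\rm Im}\nolimits}
\def\Re{\mathop{\rm Re}\nolimits}
\newcommand{\T}{\mathcal T}
\newcommand{\Sy}{\mathcal S}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Uniform asymptotics of the partition function of the perturbed Gross-Witten-Wadia model for all couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Gross-Witten-Wadia model with a logarithmic term has partition function $\det(I_{i-j-\nu}(t))_{i,j=0}^{n-1}$. Chen, Xu and Zhao found its large-$n$ asymptotics for fixed $\nu$ and for $t/n$ in compact subsets of $(0,1)$ or $(1,\infty)$. We prove one formula, in terms of a Painlev\'e II $\tau$-function, that is uniform for all $t>0$ and for $\nu$ in compact subsets of $\mathbb C$. All constants are explicit and the error terms have optimal order. We also describe the transition that occurs when $\nu$ approaches a positive integer. Finally, we obtain a complete expansion as $\nu\to\infty$ in any closed subsector of the left half-plane, uniformly for all $n\ge1$ and $t>0$.
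\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the matrix integral
\[
Z_{n,\nu}(t)=\frac1{n!}\int_{\Gamma^n}\prod_{i<j}(s_i-s_j)(s_i^{-1}-s_j^{-1})\prod_{k=1}^n s_k^{\nu}e^{\frac t2(s_k+s_k^{-1})}\frac{ds_k}{2\pi i s_k},\qquad t>0,\ \nu\in\mathbb C,
\]
where $\Gamma$ is the Hankel loop around the negative axis. For $\nu=0$ it is the partition function of Gross, Witten and Wadia \cite{GW,W}. In general it is a Toeplitz determinant of modified Bessel functions and a $\tau$-function of Painlev\'e III$'$ \cite{Ok,FW}. We put $a=-\nu$ and $\tau=t/n$, and write
\[
Z_{n,\nu}(t)=D_n^a(t)=\det\big(I_{a+i-j}(t)\big)_{i,j=0}^{n-1}.
\]
For integer $a$ we have $D_n^{-a}=D_n^a$.

For $t\le n$ let $A=n\log\frac{n+\sqrt{n^2-t^2}}{t}-\sqrt{n^2-t^2}$, and define
\begin{equation}\label{L}
L^a=\begin{cases}(2\pi)^{-a/2}(n^2-t^2)^{-a^2/4}\,e^{t^2/4-aA},&t<n,\\
e^{\zeta'(-1)}n^{-1/12}(1-\tau^{-1})^{\frac{a^2}2-\frac18}\,e^{n^2(\tau-\frac34-\frac12\log\tau)},&t>n.\end{cases}
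\end{equation}
By a Riemann-Hilbert analysis, Chen, Xu and Zhao \cite[Theorems 1.1 and 1.2]{CXZ} obtained
\begin{equation}\label{old}
D_n^a=G(1+a)L^a\big(1+O(n^{-1})\big)\quad(\tau<1),\qquad D_n^a=L^a\big(1+O(n^{-1})\big)\quad(\tau>1),
\end{equation}
where $G$ is the Barnes function. These formulas have three restrictions. The coupling $\tau$ must stay away from $0$, $1$ and $\infty$. In the first formula $\nu$ must stay away from the positive integers. Finally, $\nu$ must be bounded.

For $\tau-1=O(n^{-2/3})$, the same authors \cite{CXZ0} expressed the logarithmic derivative of $D_n^a$, away from its poles, through the Hastings-McLeod solution of the inhomogeneous Painlev\'e II equation. They also asked how that solution and its Hamiltonian behave at infinity when $\nu$ simultaneously tends to an integer \cite[Remark 1.6]{CXZ0}. More is known for $\nu=0$. The third-order phase transition was proved in \cite{J}, the Tracy-Widom limit in \cite{BDJ}, and its higher corrections in \cite{Bo,YZ}. For $a$ proportional to $n$, the planar free energy has been computed in the physics literature from a one-cut ansatz; see \cite{V} and the references there.

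We address all three restrictions. The first result is a transition formula in the spirit of \cite{CIK}, valid on the whole half-line $t>0$.

\subsection{Statement of results}

Let $N=(n/2)^{1/3}$. Define $s=s(t)\in\mathbb R$ and $B=B(t)$ by
\begin{align*}
\tfrac23s^{3/2}&=A,& B&=\Big(\frac{4s}{n^2-t^2}\Big)^{a^2/4},&&t\le n,\\
-\tfrac1{12}s^3&=n^2\big(\tfrac14\tau^2-\tau+\tfrac34+\tfrac12\log\tau\big),& B&=N^{-1/4}\Big(\frac{2(t-n)}{t|s|}\Big)^{\frac{a^2}2-\frac18},&&t\ge n.
\end{align*}
At $t=n$ both lines give $s=0$ and, by continuity, $B=N^{-a^2}$. Put
\[
\ell_a(s)=\begin{cases}(2\pi)^{-a/2}(4s)^{-a^2/4}e^{-\frac23as^{3/2}},&s>0,\\
2^{-1/12}e^{\zeta'(-1)}(|s|/2)^{\frac{a^2}2-\frac18}e^{-|s|^3/12},&s<0,\end{cases}
\]
so that $L^a=e^{t^2/4}B\,\ell_a(s)$ exactly.

\begin{thm}\label{thm1}
There is a function $\T_a(s)$, entire in $a$ and analytic in $s\in\mathbb R$, such that as $n\to\infty$
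\begin{equation}\label{main}
D_n^a(t)=e^{t^2/4}B\,\big(\T_a(s)+O(\mathcal E)\big),\qquad
\mathcal E=\begin{cases}|\ell_a(s)|\,(n^2-t^2)^{-1/2},&s>1,\\ n^{-2/3},&|s|\le1,\\ |\ell_a(s)|\,n^{-2}(1-\tau^{-1})^{-2},&s<-1,\end{cases}
\end{equation}
uniformly for all $t>0$ and for $a$ in compact subsets of $\mathbb C$. The function $\sigma=\T_a'/\T_a$ satisfies the $\sigma$-form of Painlev\'e II,
\begin{equation}\label{PII}
(\sigma'')^2+4\sigma'\big((\sigma')^2-s\sigma'+\sigma\big)=a^2,
\end{equation}
and, locally uniformly in $a$,
\begin{equation}\label{tails}
\frac{\T_a(s)}{\ell_a(s)}=\begin{cases}G(1+a)+O(s^{-3/2}),&s\to+\infty,\\ 1+O(|s|^{-3}),&s\to-\infty.\end{cases}
\end{equation}
For real $a>-1$ we have $\T_a>0$, and the relative error in \eqref{main} is $O(n^{-2/3})$ for all $t>0$.
\end{thm}

Theorem \ref{thm1} contains \eqref{old} and improves the error for $\tau>1$ to $O(n^{-2})$. When $\nu$ is close to a positive integer and $s$ is large, the error in \eqref{main} can exceed the main term. The next theorem covers this case.

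\begin{thm}\label{thm2}
Let $k\ge1$ be an integer, $\nu=k-\varepsilon$ with $|\varepsilon|\le\frac12$, and $0<t<n$. Put
\[
\omega=\frac{n^2}{(n^2-t^2)^{3/2}},\quad \Theta=\frac{4(n^2-t^2)^{3/2}}{t^2},\quad
C_{k,j}=(-1)^{\frac{j(j-1)}2+j(k-j)}\,\frac{G(1+j)G(1+k-j)}{(2\pi)^{k-j}}.
\]
Then, as $\omega\to0$, uniformly in $n$, $t$ and $\varepsilon$,
\begin{equation}\label{cross}
\frac{D_n^a(t)}{L^a}=G(1+a)\big(1+O(\omega)\big)+\sum_{j=0}^{k-1}C_{k,j}\,\varepsilon^j\,\Theta^{j(k-j)}e^{-2(k-j)A}\big(1+O(\omega)\big).
\end{equation}
The same formula holds for $\T_a(s)/\ell_a(s)$ as $s\to+\infty$, with $A=\frac23s^{3/2}$, $\Theta=8s^{3/2}$ and $\omega=s^{-3/2}$.
\end{thm}

To treat unbounded $\nu$, let $\Re a>0$ and let $u$ be the unique solution with $\Re u>0$ of
\begin{equation}\label{u}
u=a+n\rho,\qquad\text{where}\quad \rho=u/v,\quad v=\sqrt{u^2+t^2};
\end{equation}
see Proposition \ref{alg}. With logarithms that are continuous in $t$ and principal for large $t$, set
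\begin{align*}
F_0&=nv-\frac{n^2}2\log v-\frac{a^2}2\log\frac ua-\frac{an}2\log\frac{1+\rho}{1-\rho}+\frac{an\rho}2-\frac{n^2\rho^2}4,\\
F_1&=\frac18\log\Big(1+\frac{n\rho}a\Big)-\frac1{24}\log\Big(1+\frac{n\rho^3}a\Big).
\end{align*}

\begin{thm}\label{thm3}
Let $0<\theta<\pi/2$. There is $a_0$ such that, for every $K\ge1$,
\begin{equation}\label{large}
D_n^a(t)=\frac{G(n+1)}{(2\pi)^{n/2}}\exp\Big(\sum_{g=0}^KF_g+O(|a|^{-2K})\Big)
\end{equation}
uniformly for all $n\ge1$, $t>0$, $|a|\ge a_0$ and $|\arg a|\le\theta$. For $g\ge2$ the function $F_g$, given by \eqref{Fg}, is $O(|a|^{2-2g})$ and is homogeneous of degree $2-2g$ in $(n,a,t)$.
\end{thm}

For $a$ and $t$ proportional to $n$ this is the genus expansion, and it has no phase transition. For $n=1$ it is a form of Debye's expansion of $I_a(t)$.

\begin{rem}
By \cite[Theorem 1.5]{CXZ0}, $\sigma(s)=-2^{1/3}H(-2^{1/3}s;\nu)$, where $H$ is the Hastings-McLeod Hamiltonian of that paper. In particular $\T_0$ is the Tracy-Widom distribution. The ratio of the two constants in \eqref{tails} was found in \cite{DIK,BBD} for $a=0$ and in \cite{DXZ} for real $a>-1$. The formula in the arXiv version of \cite{DXZ} has an additional summand $a/2$, which is absent here. For $a=1$ its absence can be checked directly, because $\T_1/\T_0$ is the classical Hastings-McLeod function.
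\end{rem}

\begin{rem}
None of the three powers of $n$ in \eqref{main} can be improved. For $a=0$ and fixed $s\ge0$, \cite[Theorem 3.1]{Bo} shows that the error is $-\T_0''(s)/(10N^2)+O(N^{-4})$. By \eqref{zero} and \eqref{infty} below, the limits of the relative error as $t\to0$ and $t\to\infty$ are $(a-2a^3)/(12n)+O(n^{-2})$ and $-1/(240n^2)+O(n^{-4})$, respectively.

The sector in Theorem \ref{thm3} is also maximal. If $a\to ib$ with $b>0$, and then $t\downarrow(n^{2/3}+b^{2/3})^{3/2}$, we have $a+n\rho^3\to0$. Thus $\Re F_1\to+\infty$ while $F_0$ and $D_n^a$ stay bounded. Large non-integer $\nu$ outside these sectors is not treated in this paper.
\end{rem}

Our proofs use neither Riemann-Hilbert problems nor \eqref{old}. Section \ref{sec2} collects the differential identities. In Section \ref{sec3} we solve the Painlev\'e equation for large $a$, where it has no turning point on $t>0$. In Section \ref{sec4} we pass to bounded $a$ by means of the Toda equation in $a$. The three theorems are proved in Sections \ref{sec5}, \ref{sec6} and \ref{sec7}. The progressive paths of Section \ref{sec3} are borrowed from Olver's linear theory \cite{Ol}, as is the variable $s$ for $t\le n$. The idea of fixing constants at an explicitly solvable end is that of \cite{DIK,BBD}. Formal expansions for $\nu=0$ were derived from Painlev\'e III in \cite{AD}.

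\section{Differential identities for the determinant}\label{sec2}

Let $\delta=t\,d/dt$. We quote two facts from \cite[Section 4]{FW}; see also \cite{Ok}. First, $D_n^a=t^{-n(n-1)}\det(\delta^{i+j}I_a)_{i,j=0}^{n-1}$. Second, $\varsigma(x)=-x\frac d{dx}\log\big(e^{-x/4}x^{a^2/2}D_n^a(\sqrt x)\big)$ satisfies
\begin{equation}\label{sIII}
(x\varsigma'')^2-(n^2-a^2)(\varsigma')^2+\varsigma'(4\varsigma'-1)(\varsigma-x\varsigma')=a^2/16.
\end{equation}
Our basic unknown is
\[
p=p^a=1-t^{-2}\delta^2\log D_n^a=4\varsigma'(t^2).
\]
The Desnanot-Jacobi identity, applied to the Wronskian and to the Toeplitz determinant, gives
\begin{equation}\label{toda}
1-p^a=\frac{D_{n+1}^aD_{n-1}^a}{(D_n^a)^2},\qquad p^a=\frac{D_n^{a+1}D_n^{a-1}}{(D_n^a)^2},
\end{equation}
where $D_0^a=1$. Consequently
\begin{equation}\label{down}
p^{a-1}=2p^a-p^{a+1}-t^{-2}\delta^2\log p^a.
\end{equation}
In terms of $W=\log\frac p{1-p}$, equation \eqref{sIII} reads
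\begin{equation}\label{energy}
2\delta\log D_n^a=V(W)-\tfrac14p(1-p)(\delta W)^2,\qquad V(W)=\frac{t^2}{1+e^W}+n^2e^W+a^2e^{-W}.
\end{equation}
Applying $\delta$ and cancelling $p(1-p)\delta W$, we obtain
\begin{equation}\label{ode}
\delta^2W-(p-\tfrac12)(\delta W)^2=2U,\qquad U=\frac{\partial_WV}{p(1-p)}=\frac{n^2}{(1-p)^2}-\frac{a^2}{p^2}-t^2.
\end{equation}

We also need boundary data. The power series of $I_a$ and the Cauchy-Binet formula turn the Wronskian into
\[
D_n^a=\Big(\frac2t\Big)^{n(n-1)}\sum_{0\le k_1<\dots<k_n}\ \prod_{i<j}(k_j-k_i)^2\prod_{i}\frac{(t/2)^{2k_i+a}}{k_i!\,\Gamma(a+k_i+1)}.
\]
Hence $t^{-na}D_n^a$ is entire in $(a,t^2)$, and $D_n^a>0$ for $a>-1$. By \eqref{toda}, $0<p<1$ for $a>0$. Moreover, for $a\neq-1,-2,\dots$,
\begin{equation}\label{zero}
D_n^a=\frac{G(n+1)G(a+1)}{G(n+a+1)}\Big(\frac t2\Big)^{na}\big(1+O(t^2)\big),\qquad p\to\frac a{n+a},\qquad t\to0.
\end{equation}
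For fixed $n$ and $a$ we have
\begin{equation}\label{infty}
D_n^a=\frac{G(n+1)}{(2\pi)^{n/2}}\,t^{-n^2/2}e^{nt}\big(1+O(t^{-1})\big),\qquad 1-p=\frac nt+O(t^{-3}),\qquad t\to\infty,
\end{equation}
in closed subsectors of $\Re t>0$. Indeed, the first formula is classical for $n=1$. It implies the second by Cauchy's estimates, and then \eqref{toda} gives the first for $n+1$. Finally, we recall that
\begin{equation}\label{stir}
\log G(z+1)=\tfrac12z^2\log z-\tfrac34z^2+\tfrac12z\log2\pi-\tfrac1{12}\log z+\zeta'(-1)+O(z^{-2})
\end{equation}
as $z\to\infty$ with $\Re z>0$.

\section{Asymptotics of $p^a$: case of large $a$}\label{sec3}

In this section $|\arg a|\le\theta<\pi/2$. Constants depend only on $\theta$ and on the order of the expansion.

\subsection{The algebraic approximation}

With $u,v,\rho$ as in \eqref{u}, put
\begin{gather*}
\kappa=1-\rho^2=\frac{t^2}{v^2},\qquad p_0=\frac au,\qquad q_0=\frac nv=1-p_0,\qquad m=\frac a{a+n\rho^3},\qquad \beta=\frac m{p_0}=\frac1{1-q_0\kappa},\\
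\Omega=p_0v^2+q_0u^2=\frac{v^2}\beta,\qquad \mu=\frac{\beta^2}\Omega=\frac{\rho^2(a+n\rho)}{(a+n\rho^3)^3}=\frac{m^2(1-m+m\rho^2)}{a^2}.
\end{gather*}
The function $U$ in \eqref{ode} vanishes at $p=p_0$, and $\mu$ will be the small parameter. All these quantities are rational in $\rho$, and so is
\begin{equation}\label{trho}
t^2=(n+a/\rho)^2(1-\rho^2).
\end{equation}

\begin{pro}\label{alg}
For $t>0$, equation \eqref{u} has exactly one solution with $\Re u>0$. It is analytic in $(a,t)$, and
\[
|\arg u|\le|\arg a|,\qquad \rho,\,p_0,\,m=O(1),\qquad|\Im\beta|\le C\Re\beta,\qquad|\arg\Omega|\le2\theta.
\]
\end{pro}

\begin{proof}
We may assume $\alpha=\arg a\ge0$. For $\Re u>0$, the arguments of $v$ and $\rho$ lie between $0$ and $\arg u$, and $|\rho|^2\le1/\cos(\arg u)$. So $u\mapsto a+n\rho$ maps the right half-plane into itself, and maps the sector $0\le\arg u\le\alpha$ into a compact convex subset of that sector. It therefore has a fixed point in the sector, and by the Schwarz lemma no other fixed point in the half-plane.

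Since $n\,\partial_u\rho=nt^2/v^3=q_0\kappa$, the Schwarz-Pick inequality for $u\mapsto n\rho$ gives, at the fixed point,
\[
|q_0\kappa|\le\frac{\Re(n\rho)}{\Re u}=1-\frac{\Re a}{\Re u}.
\]
This proves analyticity. It also gives $\Re\beta^{-1}\ge|p_0|\cos\theta$, so $|m|\le1/\cos\theta$. The angle between $a$ and $n\rho$ is acute, so $|p_0|\le1$. Since $\arg(q_0\kappa)=3\arg q_0$,
\[
|\Im\beta^{-1}|\le3|\kappa||\Im q_0|\le3|\kappa||p_0|\le C\Re\beta^{-1}.
\]
The two terms of $\Omega$ have arguments $\alpha-\arg u+2\arg v$ and $2\arg u-\arg v$. Both lie in $[0,2\alpha]$.
\end{proof}

\subsection{Change of variables: $(t,W)\to(w,h)$}

Let $w=x+iy=\log(t/u)$. Then $\rho=(1+e^{2w})^{-1/2}$, and differentiating \eqref{u} gives $\delta w=\beta$. By Proposition \ref{alg}, the half-line $t>0$ is mapped onto a graph $y=\gamma(x)$, $x\in\mathbb R$, with $|\gamma|\le|\arg a|$ and $|\gamma'|\le C$. Put $\chi(x)=1+\log(1+e^{-x})$ and
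\[
\mathcal D_\eta=\{x+iy:\ |y-\gamma(x)|<\eta\chi(x)\}.
\]
On the graph we have $|1+e^{2w}|\ge(1+e^{2x})\cos\theta$. Hence $\rho$ changes only by a factor $1+O(\eta)$ along a vertical section of $\mathcal D_\eta$. Since $q_0$ and $1-m$ are bounded on the graph, the same is true of $a+n\rho$, $a+n\rho^3$ and $\mu$. For small $\eta$ all our quantities are therefore analytic in $\mathcal D_\eta$, with
\begin{equation}\label{bounds}
|\rho|\asymp\min(1,e^{-x}),\qquad|\kappa|\asymp\min(1,e^{2x}),\qquad p_0,\,m=O(1),\qquad\mu=O(a^{-2}).
\end{equation}
With a dot for $d/dw$, we have
\begin{equation}\label{dots}
\dot\rho=-\kappa\rho,\quad\dot p_0=\kappa p_0q_0,\quad\dot m=3\kappa m(1-m),\quad\frac{\dot\beta}\beta=\kappa(2+p_0-3m),\quad\frac{\dot\mu}\mu=\kappa(6+p_0-9m).
\end{equation}

Define $\xi$ by $d\xi=2\mu^{-1/2}dw$. On the graph $d\xi=2\Omega^{1/2}dt/t$, so $|\arg d\xi|\le\theta$ there. We may thus fix a small $\eta$ such that
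\begin{equation}\label{prog}
\Re d\xi\ge c|d\xi|\ge c'|a|\,|dw|
\end{equation}
along each curve $y=\gamma(x)+\lambda\chi(x)$, $|\lambda|<\eta$, oriented from left to right.

Now set $W=\log(p_0/q_0)+h$, that is,
\begin{equation}\label{ph}
p=\frac{p_0e^h}{q_0+p_0e^h}.
\end{equation}
Then $\dot W=\dot h+\kappa$ and $U=\Omega\Phi(h)$, where
\[
\Phi(h)=m(e^h-1)\big(2+p_0(e^h-1)\big)+(1-m)(1-e^{-h})\big(2-q_0(1-e^{-h})\big)=2h+O(h^2).
\]
Equation \eqref{ode} becomes
\begin{equation}\label{heq}
\Phi(h)=\frac\mu2\Big[\ddot h+2\kappa\rho^2+\kappa(2+p_0-3m)(\dot h+\kappa)-(p-\tfrac12)(\dot h+\kappa)^2\Big].
\end{equation}

\subsection{Solution of the equation for $h$}

\begin{pro}\label{wkb}
There is $a_0$ such that, for $|a|\ge a_0$ and $n\ge1$, the function $D_n^a$ has no zeros on $t>0$, and $p^a$ is given by \eqref{ph} with $h$ analytic in $\mathcal D_\eta$. For each $K\ge0$,
\begin{equation}\label{hexp}
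h=\kappa\sum_{g=1}^K\mu^gP_g+O(\kappa\mu^{K+1})\qquad\text{in }\mathcal D_{\eta/2}.
\end{equation}
The $P_g$ are polynomials in $\rho^2,p_0,m$ with rational coefficients, and $P_1=\frac12\rho^2+\frac18\kappa(5-6m)$.
\end{pro}

\begin{proof}
\emph{Existence of a small solution.} Since $\dot h=2\mu^{-1/2}h_\xi$ and $h_{\xi\xi}=\frac14\mu\ddot h+\frac18\dot\mu\dot h$, equation \eqref{heq} takes the form $h-h_{\xi\xi}=\mathcal N(w,h,h_\xi)$. By \eqref{bounds} and \eqref{dots}, for small $h$ and $h_\xi$,
\begin{equation}\label{N}
\mathcal N(w,0,0)=O(\kappa\mu),\qquad|\partial_h\mathcal N|+|\partial_{h_\xi}\mathcal N|\le C\big(|h|+|h_\xi|+|a|^{-1}\big).
\end{equation}
A right inverse of $1-\partial_\xi^2$ is
\[
\mathcal Gf(w)=\frac12\int_{-\infty}^we^{\xi'-\xi}f\,d\xi'+\frac12\int_w^{+\infty}e^{\xi-\xi'}f\,d\xi',
\]
where we integrate along the curve of the above family that passes through $w$. Let $\varpi>0$ be a weight whose logarithm has a fixed Lipschitz constant along these curves. For large $|a|$, \eqref{prog} shows that
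\begin{equation}\label{green}
|f|\le\varpi\quad\Longrightarrow\quad|\mathcal Gf|+|(\mathcal Gf)_\xi|\le C\varpi.
\end{equation}
Take $\varpi=|\kappa\mu|$. If $f=O(\varpi)$ is analytic, the integrals over far vertical sections of $\mathcal D_\eta$ tend to zero, so $\mathcal Gf$ is analytic by Cauchy's theorem. By \eqref{N} and \eqref{green}, for large $|a|$ the map $h\mapsto\mathcal G\mathcal N(\cdot,h,h_\xi)$ is a contraction of a ball $|h|+|h_\xi|\le C_1|\kappa\mu|$ of analytic functions. Let $h$ be its fixed point, and let $\tilde p$ and $\tilde W$ be the corresponding solution of \eqref{ode}.

\emph{Identification.} Let $a$ be real. Then $W$ and $\tilde W$ are real solutions of \eqref{ode}. We have $\rho\to1$ as $t\to0$ and $\rho\sim a/t$ as $t\to\infty$, and $\kappa\mu\to0$ in both limits. So \eqref{zero} and \eqref{infty} give $W-\tilde W\to0$ at both ends. At a positive maximum of $W-\tilde W$ the first derivatives agree. Since $p$ and $U$ increase strictly with $W$, \eqref{ode} would give $\delta^2(W-\tilde W)>0$ there, which is impossible. Negative minima are excluded in the same way. Hence, for $D=D_n^a$,
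\[
D\,\delta^2D-(\delta D)^2=t^2(1-\tilde p)D^2.
\]
On the half-line $t>0$ the Picard iterates are holomorphic in $a$ and converge uniformly. So this identity extends to complex $a$. A zero of $D$ on $t>0$ would give a pole of $\tilde p$. Thus there is none, and $p=\tilde p$. The equality persists in $\mathcal D_\eta$ because $p$ is meromorphic in $t^2$.

\emph{Expansion.} We have \eqref{hexp} for $K=0$ in $\mathcal D_\eta$. Write \eqref{heq} as $h=\Phi^{-1}(\frac\mu2[\cdots])$. The Taylor coefficients of $\Phi^{-1}$, and of $p$ as a function of $h$, are polynomials in $p_0$ and $m$. An expansion of order $K$ may be differentiated in a slightly smaller domain by Cauchy's estimates. Inserting it on the right and using \eqref{dots} gives the expansion of order $K+1$.
\end{proof}

\section{Asymptotics of $p^a$: case of bounded $a$}\label{sec4}

\subsection{Dependence of $h$ on $n$}

Take $\theta=\pi/4$ in Section \ref{sec3}. For a small $\eta_0>0$ let $|\arg a|<\eta_0$ and
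\[
\Lambda=\{\rho:\ |\arg\rho|<4\eta_0,\ 0<|\rho|<1+4\eta_0\}.
\]
Every $\rho\in\Lambda\setminus\{1\}$ comes from a point $w=\frac12\log(\rho^{-2}-1)$ of $\mathcal D_{\eta/2}$. Near $\rho=1$ this holds because $\chi(x)\to\infty$ as $x\to-\infty$, and elsewhere because $\Im w=O(\eta_0)$. By \eqref{trho} and \eqref{ph}, $e^h$ is meromorphic in $\rho$. Since $h$ is small, it is a single-valued analytic function on $\Lambda$, including the point $\rho=1$. Thus
\begin{equation}\label{gn}
h=\kappa\mu P_1+\mu^2g_n(\rho),\qquad g_n=O(1)\ \text{ on }\Lambda.
\end{equation}
From now on $\mathcal K$ denotes a compact subset of $\{|\arg a|<\eta_0,\ |a|>a_0\}$, and constants may depend on $\mathcal K$.

\begin{pro}\label{compare}
If $a_0$ is large enough, then for each $a\in\mathcal K$ there is a bounded analytic function $g_\infty$ on $|\arg r|<4\eta_0$ such that
\[
g_n(\rho)=g_\infty(N\rho)+O\big(|\rho|^2+|n\rho|^{-1}\big),\qquad\rho\in\Lambda.
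\]
The bounds are uniform in $a\in\mathcal K$.
\end{pro}

\begin{proof}
We work in the strip $|y|<\eta/4$, narrowing it slightly whenever Cauchy's estimates are used. There $\arg\mu=O(\eta)$, so \eqref{prog} and \eqref{green} also hold on horizontal lines. Put
\[
r=Ne^{-w},\qquad\hat m=\frac a{a+2r^3},\qquad\hat\mu=\frac{2r^3}{(a+2r^3)^3},\qquad b(x)=\min\{1,\,e^{-2x}+e^x/n\}.
\]
For $0\le x\le\log n$ we have $|\mu|\asymp|\hat\mu|$ and
\begin{equation}\label{close}
N\rho/r-1,\quad\rho^2,\quad p_0,\quad m-\hat m,\quad\mu/\hat\mu-1\ =\ O(b).
\end{equation}
By Montel's theorem, $h$ as a function of $r$ converges along a subsequence of $n$ to some $\hat h=O(\hat\mu)$. This limit solves \eqref{heq} with $(\rho^2,p_0,m,\mu)$ replaced by $(0,0,\hat m,\hat\mu)$.

Now let $n$ be any large integer. Take a cutoff $\psi(x)$ with bounded derivatives, supported in $[0,\log n]$ and equal to $1$ on $[1,\log n-1]$. On each horizontal line, $\psi\hat h$ satisfies \eqref{heq} up to $O(b\kappa\mu)$. Where $\psi=1$ this follows from \eqref{close}. Elsewhere $b\asymp1$ and every term is $O(\kappa\mu)$.

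The difference $d=h-\psi\hat h$ is bounded, so $d=\mathcal G(d-d_{\xi\xi})$. The norm $\|d\|=\sup(|d|+|d_\xi|)/|b\kappa\mu|$ is finite for each $n$. Both $h$ and $\psi\hat h$, with their $\xi$-derivatives, are at most $C|a|^{-2}$ with $C$ independent of $\mathcal K$. For large $a_0$, \eqref{N} and \eqref{green} therefore give $\|d\|\le\frac12\|d\|+O(1)$. Hence $h-\hat h$ and its first two derivatives are $O(b\mu)$ for $2\le x\le\log n-2$.

The equation $h=\Phi^{-1}(\frac\mu2[\cdots])$ expresses $g_n$ as a fixed analytic function of the small variable $\mu$ and the bounded variables $\rho^2,p_0,m,h/\mu,\dot h/\mu,\ddot h/\mu$. Let $g_\infty(r)$ be the same function of the limiting variables. Then $g_n=g_\infty(r)+O(b)$. Where $b$ is small, \eqref{close} and Cauchy's estimate allow us to replace $r$ by $N\rho$. Where $b$ is bounded below, the assertion follows from boundedness.
\end{proof}

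\subsection{Descent in $a$}

We treat the two phases in parallel, with the notation
\[
\begin{array}{llll}
\text{Case I }(t<n):& X=1-t^2/n^2,& Y=X,&\omega=n^{-1}X^{-3/2},\\[2pt]
\text{Case II }(t>n):& X=t/n-1,& Y=X/(1+X),&\omega=(1+X)n^{-2}X^{-3}.
\end{array}
\]
For $\eta'>0$ let $\mathcal U=\{X:|\arg X|<\eta',\ N^2|X|>1/\eta'\}$. In Case I we also require $|X|<1+\eta'$, so that $t=0$ is an interior point. We decrease $\eta'$ finitely many times without comment. In particular, $\omega$ is as small on $\mathcal U$ as we wish.

Let $\Sy$ be the class of sequences $f_n(X)$ that, for some $\eta'$ and all large $n$, are analytic in $\mathcal U$ and satisfy
\[
f_n(X)=O(1),\qquad f_n(X)=f_\infty(N^2X)+O(X).
\]
Here $f_\infty$ is bounded and analytic in $\{|\arg z|<\eta',\ |z|>1/\eta'\}$. The class $\Sy$ is an algebra containing $Y$ and $\omega$. It is closed under $X\partial_X$, by Cauchy's estimates. It is also closed under substitution into a function analytic on a closed polydisc containing the values. In particular, $X\partial_X$ preserves $\omega\Sy$.

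\begin{pro}\label{outer}
Uniformly for $a$ in compact subsets of $\mathbb C\setminus\{-1,-2,\dots\}$,
\begin{align}
n\sqrt X\,p^a&\in a-a^2\omega+\omega^2\Sy&&\text{in Case I},\label{pI}\\
t^2(1-p^a)&\in nt-\frac{1+X}{X^2}\Big(\frac{a^2}2-\frac18+\omega\Sy\Big)&&\text{in Case II}.\label{pII}
\end{align}
\end{pro}

\begin{proof}
\emph{Step 1: $a\in\mathcal K$.} Put $\rho=\sqrt X\varrho$ in Case I and $\rho=a\varrho/(nX)$ in Case II. Then \eqref{trho} holds if, respectively,
\[
\varrho^2=1+\frac{1-X}X\Big[1-\Big(1+\frac{a\omega X}\varrho\Big)^{-2}\Big],\qquad\frac1\varrho=1+a^2\omega\varrho^2\phi(a^2\omega Y\varrho^2),
\]
where $\phi(z)=((1-z)^{-1/2}-1)/z$. By the implicit function theorem, each equation has a solution that is analytic in $(\omega,Y)$ for small $\omega$ and $|Y|\le2$, and equals $1$ at $\omega=0$. So $\varrho\in1+\omega\Sy$ and $\rho\in\Lambda$, with $|\arg\rho|<2\eta_0$.

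In both cases $|\rho|^2+|n\rho|^{-1}=O(X)$. Also $N\rho$ equals $(N^2X)^{1/2}\varrho$ in Case I and $a\varrho/(2N^2X)$ in Case II. Proposition \ref{compare}, with Cauchy's estimate for $g_\infty$, therefore gives $g_n(\rho)\in\Sy$.

In Case I we have $\varrho\in1+(1-X)a\omega+\omega^2\Sy$, and hence
\[
n\sqrt X\,p_0=\frac a{\varrho+a\omega X}\in a-a^2\omega+\omega^2\Sy,\qquad m=\frac{a\omega}{a\omega+\varrho^3}\in\omega\Sy.
\]
Thus $\mu\in\omega^2\Sy$, and $h\in\omega^2\Sy$ by \eqref{gn}. Now \eqref{pI} follows from \eqref{ph}.

In Case II we have $\rho^2=a^2\omega Y\varrho^2$, $n\rho^3/a=a^2\omega(1-Y)\varrho^3$ and $p_0=X/(X+\varrho)\in\Sy$. So $\rho^2$, $1-m$ and $\mu$ belong to $\omega\Sy$, and \eqref{gn} gives $h/\mu\in-\frac18+\omega\Sy$. Furthermore,
\[
t^2q_0=nt\sqrt\kappa\in nt-\frac{1+X}{X^2}\Big(\frac{a^2}2+\omega\Sy\Big),\qquad
t^2p_0q_0\mu=\kappa m^3\frac{\varrho(X+\varrho)}{X^2}\in\frac{1+X}{X^2}(1+\omega\Sy).
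\]
Since $1-p=q_0-p_0q_0(e^h-1)/(q_0+p_0e^h)$, we obtain \eqref{pII}.

\emph{Step 2: from $a+1$ and $a$ to $a-1$.} In Case I we have $t^{-2}\delta^2=4n^{-2}\partial_X(1-X)\partial_X$. If $a$ stays away from $0$, then \eqref{pI} gives $\log p^a\in\mathrm{const}-\frac12\log X+\omega\Sy$. Therefore
\[
n\sqrt X\,t^{-2}\delta^2\log p^a\in2\omega+\omega^2\Sy.
\]
In Case II we have $\delta^2=Y^{-2}\big[(X\partial_X)^2-(1-Y)X\partial_X\big]$, and \eqref{pII} gives $\log p^a\in\log Y+n^{-2}X^{-3}\Sy$. Therefore
\[
\delta^2\log p^a\in-\frac{1+X}{X^2}(1+\omega\Sy).
\]
Since $2a^2-(a+1)^2+2=(a-1)^2$, in both cases \eqref{down} yields the assertion for $a-1$.

Any compact set, shifted by a large integer, lies in $\{|\arg a|<\eta_0,\ |a|>a_0\}$. Finitely many applications of Step 2 complete the proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

\subsection{The regions $|s|\ge s_0$}

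Let $a$ lie in a compact subset of $\mathbb C\setminus\{-1,-2,\dots\}$.

In Case I write $D_n^a=G(1+a)L^ae^\Psi$. By \eqref{zero}, and since $p^a$ has no poles in $\mathcal U$, the function $\Psi$ is analytic in $\mathcal U$. By \eqref{zero} and \eqref{stir}, $\Psi=O(1/n)$ at $X=1$. From $\delta A=-n\sqrt X$ we get
\begin{equation}\label{d2L}
t^{-2}\delta^2\log L^a=1-\frac{a-a^2\omega}{n\sqrt X}.
\end{equation}
So \eqref{pI} says that $\partial_X(1-X)\partial_X\Psi=n^{-1}X^{-7/2}f_n(X)$ with $f_n\in\Sy$. Integrating from $X=1$ gives $\partial_X\Psi=O(n^{-1}X^{-5/2})$, and hence
\begin{equation}\label{complex}
\Psi=O(\omega)\qquad\text{in }\mathcal U.
\end{equation}
For real $X<1$ the same integration gives
\[
\Psi=\frac1n\int_X^1\log\frac{1-X}{1-y}\,f_n(y)\,\frac{dy}{y^{7/2}}+O(n^{-1}).
\]
For $y\le\frac12$ we have $\log\frac{1-X}{1-y}\,f_n(y)=(y-X)f_\infty(N^2y)+O(y^2)$. The range $y\ge\frac12$ contributes $O(1/n)$. Thus
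\begin{equation}\label{PsiI}
\Psi=\Psi_+(N^2X)+O(n^{-1}X^{-1/2}),\qquad\Psi_+(z)=\frac12\int_z^\infty(y-z)f_\infty(y)\frac{dy}{y^{7/2}}.
\end{equation}

In Case II write $D_n^a=L^ae^\Psi$. By \eqref{pII}, $\delta^2\Psi=(1+X)^2n^{-2}X^{-5}f_n(X)$ with another $f_n\in\Sy$. By \eqref{infty} and \eqref{stir}, as $t\to\infty$ we have $\delta\Psi\to0$, and $\Psi$ tends to a limit that is $O(n^{-2})$. Hence
\[
\Psi=\frac1{n^2}\int_X^\infty(1+y)\log\frac{1+y}{1+X}\,f_n(y)\,\frac{dy}{y^5}+O(n^{-2}).
\]
The kernel $(1+y)\log\frac{1+y}{1+X}$ lies between $y-X$ and $(1+y)(y-X)$. Thus
\begin{equation}\label{PsiII}
\Psi=\Psi_-(N^2X)+O(n^{-2}Y^{-2}),\qquad\Psi_-(z)=\frac14\int_z^\infty(y-z)f_\infty(y)\frac{dy}{y^5}.
\end{equation}

We have $\Psi_+,\,z\Psi_+'=O(z^{-3/2})$ and $\Psi_-,\,z\Psi_-'=O(z^{-3})$. For small $X$, $s=N^2X(1+O(X))$ in Case I and $|s|=2N^2X(1+O(X))$ in Case II. For $X$ bounded below, $|s|\ge cN^2$. So we may replace $N^2X$ by $s$ in \eqref{PsiI}, and by $|s|/2$ in \eqref{PsiII}, without changing the error terms. For the present values of $a$ and a large $s_0$, this proves \eqref{main} for $|s|\ge s_0$, as well as \eqref{tails}, with
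\begin{equation}\label{Tout}
\T_a(s)=G(1+a)\ell_a(s)e^{\Psi_+(s)}\quad(s\ge s_0),\qquad\T_a(s)=\ell_a(s)e^{\Psi_-(|s|/2)}\quad(s\le-s_0).
\end{equation}

\subsection{The critical region}

Put $t=n-Nz$ and $T_n^a(z)=N^{a^2}e^{-t^2/4}D_n^a(t)$. For bounded real $z$,
\begin{equation}\label{sz}
s=z+O(N^{-2}),\qquad B=N^{-a^2}\big(1+O(N^{-2})\big).
\end{equation}

\begin{pro}\label{inner}
For every disc $\Delta\subset\mathbb C$ and every compact real interval $J$, there is a complex neighbourhood $J'$ of $J$ such that $T_n^a(z)$ converges with error $O(N^{-2})$, locally uniformly for $(a,z)\in\Delta\times J'$.
\end{pro}

\begin{proof}
First let $a\in\mathcal K$ and $\rho=r/N$. By \eqref{trho}, $z=r^2-a/r+O(N^{-2})$ locally uniformly in $|\arg r|<4\eta_0$. The map $r\mapsto r^2-a/r$ is univalent in this convex sector, because its derivative has positive real part. Its image contains $\mathbb R$. This is clear for $a>0$. For $\alpha=\arg a\neq0$, the real line is the image of the curve
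\[
|r|^3=|a|\,\frac{\sin(\alpha-\varphi)}{\sin2\varphi},\qquad\varphi=\arg r\ \text{ between $0$ and $\alpha$}.
\]
By Rouch\'e's theorem we can solve for $r$ on a convex neighbourhood $J'$ of $J$, and $r$ converges there with error $O(N^{-2})$. By \eqref{ph}, \eqref{gn} and Proposition \ref{compare}, so does $N^2p^a$. In particular $T_n^a$ has no zeros in $J'$, and
\begin{equation}\label{logT}
(\log T_n^a)''-\frac Nt(\log T_n^a)'=-N^2p^a,\qquad\frac Nt=O(N^{-2}).
\end{equation}
We may assume that $J$ contains $[s_0+1,s_0+2]$. On that interval a continuous branch of $\log T_n^a$ converges with error $O(N^{-2})$, by the previous subsection and \eqref{sz}. The values at its two endpoints determine the solution of the linear equation \eqref{logT}. This proves the assertion for $a\in\mathcal K$.

To pass from $\Delta+2$ and $\Delta+1$ to $\Delta$, we combine \eqref{toda} and \eqref{logT}:
\[
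T_n^a\,T_n^{a+2}=(T')^2-TT''+\frac NtTT',\qquad T=T_n^{a+1}.
\]
The right side and $T_n^{a+2}$ converge with error $O(N^{-2})$. The limit of $T_n^{a+2}$ is analytic for all real $z$, and by \eqref{Tout} it is not identically zero in $(a,z)$. Through any point of $\Delta\times J'$, choose a small complex disc on whose boundary this limit does not vanish. On that boundary, and on those of nearby parallel discs, division gives $T_n^a-T_{n'}^a=O(N^{-2})$ for all $n'\ge n$. The maximum principle gives the same bound inside. Finitely many such steps lead from a disc contained in some $\mathcal K$ to any given disc.
\end{proof}

We define $\T_a(z)=\lim_{n\to\infty}T_n^a(z)$. This function is entire in $a$, analytic in $z\in\mathbb R$, and agrees with \eqref{Tout}. For $|s|\le s_0$ we have $\mathcal E\asymp N^{-2}$, so Proposition \ref{inner} and \eqref{sz} give \eqref{main} there.

We now have \eqref{main} for all $t>0$, and \eqref{tails}, uniformly on each circle $|a|=M+\frac12$ with $M\in\mathbb N$. For fixed $n$ and $t$, the difference $e^{-t^2/4}B^{-1}D_n^a-\T_a(s)$ is entire in $a$. So are its quotient by $\ell_a(s)$ and the remainders in \eqref{tails}. The maximum principle extends all the estimates to $|a|\le M+\frac12$.

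Next, multiply \eqref{energy} by $p(1-p)$ and write it as
\[
\tfrac14(\delta p)^2=a^2(1-p)^2+p^2(n^2-t^2+t^2p)-2p(1-p)\,\delta\log T_n^a.
\]
Here $\delta=-(2N^2-z)\partial_z$, and $N^2p\to-\sigma'$ away from the zeros of $\T_a$. The limit $n\to\infty$ is \eqref{PII}. At a zero of $\T_a$ of order $j\ge1$, the leading poles in \eqref{PII} give $4j^2=4j^3$, so all zeros are simple. For $a>-1$ we have $\T_a\ge0$, as a limit of positive functions, and hence $\T_a>0$. Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm2}}\label{sec6}

We work in the complex domain $\mathcal U$ of Case I, where $\Theta^{-1}=\omega(1-X)/4=O(\omega)$. For small $\eta'$, the function $e^{-2A/n}=\frac{1-\sqrt X}{1+\sqrt X}e^{2\sqrt X}$ has modulus at most $\min\{e^{-c|X|^{3/2}},\,C|1-X|\}$. Hence
\begin{equation}\label{small}
e^{-2A}\Theta^l=O(\omega)\qquad\text{for each fixed integer }l.
\end{equation}
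For $k\ge0$ and $a=-k+\varepsilon$ let $R_k=D_n^a/L^a$. This function is analytic in $X\in\mathcal U$ and entire in $\varepsilon$. By \eqref{complex} and the maximum principle in $a$,
\begin{equation}\label{Rk}
R_k=G(1-k+\varepsilon)+O(\omega),\qquad|\varepsilon|\le1.
\end{equation}
The function
\[
G(1-k+\varepsilon)=\frac{G(1+\varepsilon)}{\prod_{j=0}^{k-1}\Gamma(\varepsilon-j)}=C_{k,k}\,\varepsilon^k+O(\varepsilon^{k+1})
\]
has no zeros in $0<|\varepsilon|\le\frac12$. For $X\ne1$ write
\[
R_k=\sum_{j\ge0}E_{k,j}\,c_{k,j}\,\varepsilon^j,\qquad E_{k,j}=\Theta^{j(k-j)}e^{-2(k-j)A}.
\]
By \eqref{Rk} and Cauchy's inequalities, the terms with $j\ge k$ add up to $G(1+a)(1+O(\omega))$ for $|\varepsilon|\le\frac12$. It remains to show that, for all fixed $k$ and $j$,
\begin{equation}\label{ckj}
c_{k,j}=C_{k,j}+O(\omega)\qquad\text{in }\mathcal U,
\end{equation}
where we set $C_{k,j}=0$ for $j>k$. This bound also removes any singularity at $X=1$.

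For $j\ge k$, \eqref{ckj} follows from \eqref{Rk} and \eqref{small}. For $j=0$ it follows from $D_n^{-k}=D_n^k$, \eqref{complex} and $L^k/L^{-k}=(2\pi)^{-k}e^{-2kA}$. This settles $k=0$ and $k=1$. Assume now that \eqref{ckj} holds for $k-1$ and $k$. By \eqref{toda}, \eqref{d2L} and $L^{a+1}L^{a-1}=(L^a)^2/(n\sqrt X)$,
\begin{equation}\label{Rtoda}
R_{k+1}R_{k-1}=(a-a^2\omega)R_k^2-\frac\Theta{4n^2X}\big(R_k\,\delta^2R_k-(\delta R_k)^2\big).
\end{equation}
We have $\delta A=-n\sqrt X$, $\delta\log\Theta=O(1/X)$ and $1/X=\omega n\sqrt X$. Cauchy's estimates therefore give
\begin{equation}\label{dE}
\delta^r(E_{k,i}c_{k,i})=(n\sqrt X)^rE_{k,i}\big((2k-2i)^rC_{k,i}+O(\omega)\big),\qquad r=0,1,2.
\end{equation}

Fix $0\le j\le k-1$ and compare the coefficients of $\varepsilon^{2j+1}$ in \eqref{Rtoda}. Put $\Pi=\Theta E_{k,j}E_{k,j+1}$. If $i+l=2j+1$ and $d=i-l$, then
\[
E_{k+1,i}E_{k-1,l}=\Pi\,\Theta^{-(d-1)^2/2},\qquad\Theta E_{k,i}E_{k,l}=\Pi\,\Theta^{-(d^2-1)/2}.
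\]
If $i+l<2j+1$, then $E_{k,i}E_{k,l}=O(\omega\Pi)$ by \eqref{small}. So the first term on the right of \eqref{Rtoda} contributes $O(\omega\Pi)$. By \eqref{dE}, the second contributes
\[
-\frac\Theta2\sum_{i+l=2j+1}E_{k,i}E_{k,l}\big(d^2C_{k,i}C_{k,l}+O(\omega)\big)=-\Pi\big(C_{k,j}C_{k,j+1}+O(\omega)\big).
\]
Dividing by $\Pi$, we obtain
\[
c_{k+1,j+1}\,c_{k-1,j}+O\Big(\omega^2\max_{i\le2k}|c_{k+1,i}|\Big)=-C_{k,j}C_{k,j+1}+O(\omega),\qquad0\le j\le k-1.
\]
Here $C_{k-1,j}\neq0$, and $c_{k+1,i}$ is already known to be bounded for $i=0$ and for $i>k$. Taking the maximum over $j$ shows that $c_{k+1,1},\dots,c_{k+1,k}$ are bounded. The identity $C_{k+1,j+1}C_{k-1,j}=-C_{k,j}C_{k,j+1}$ then gives \eqref{ckj} for $k+1$.

This proves \eqref{cross}. Letting $n\to\infty$ with $s$ fixed gives the formula for $\T_a$, and Theorem \ref{thm2} is proved.

\section{Proof of Theorem \ref{thm3}}\label{sec7}

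We return to the setting of Section \ref{sec3}. At $h=0$ we have $V=n^2\kappa+2an/\rho$. By \eqref{trho},
\[
\frac{d\log t}{d\rho}=-\frac a{\rho u}-\frac\rho\kappa,\qquad\text{while}\qquad
\frac{dF_0}{d\rho}=-\Big(\frac{n^2\kappa}2+\frac{an}\rho\Big)\Big(\frac a{\rho u}+\frac\rho\kappa\Big).
\]
So this value of $V$ equals $2\delta F_0$. Put $E(h)=e^h(q_0+p_0e^h)^{-2}$. Then $p(1-p)=p_0q_0E(h)$ and $\partial_WV=p_0q_0\Omega E(h)\Phi(h)$. Dividing \eqref{energy} by $2\beta$ gives
\[
\frac d{dw}\big(\log D_n^a-F_0\big)=\frac{mq_0}2\Big[\frac1\mu\int_0^hE(z)\Phi(z)\,dz-\frac14E(h)(\dot h+\kappa)^2\Big].
\]
Inserting \eqref{hexp} and its derivative, we find polynomials $Q_g$ in $\rho^2,p_0,m$ such that
\begin{equation}\label{dlogD}
\frac d{dw}\big(\log D_n^a-F_0\big)=mq_0\kappa^2\Big(-\frac18+\sum_{g=2}^K\mu^{g-1}Q_g+O(\mu^K)\Big).
\end{equation}
Since $F_1=\frac1{24}\log m-\frac18\log p_0$, formula \eqref{dots} gives $\dot F_1=\frac18\kappa(p_0-m)=-\frac18mq_0\kappa^2$. For $g\ge2$ define
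\begin{equation}\label{Fg}
F_g=-\int_w^{+\infty}mq_0\kappa^2\mu^{g-1}Q_g\,dw=\int_0^\rho mq_0\kappa\,\mu^{g-1}Q_g\,\frac{d\rho}\rho,
\end{equation}
where the path corresponds to real $t$. The last integrand is rational in $\rho$. The quantities $\rho,p_0,m$ are homogeneous of degree $0$ in $(n,a,t)$, and $\mu$ is homogeneous of degree $-2$. So $F_g$ has degree $2-2g$.

To bound these integrals, note that \eqref{bounds} gives $|m(1-m)|\le C\min(\lambda,1/\lambda)$, where $\lambda=|n\rho^3/a|\asymp ne^{-3x}/|a|$ for $x>0$. For $x<0$ we have $\kappa=O(e^{2x})$. Therefore, along the graph $y=\gamma(x)$,
\[
\int|\kappa\mu|\,|dw|\le\frac C{|a|^2}\int_{\mathbb R}|\kappa|\big(|m(1-m)|+|\rho|^2\big)\,dx\le\frac{C'}{|a|^2},
\]
with $C'$ independent of $n$ and $a$. Hence $F_g=O(|a|^{2-2g})$, and the remainder in \eqref{dlogD} integrates to $O(|a|^{-2K})$.

Finally, as $t\to\infty$ we have $F_0=nt-\frac{n^2}2\log t+o(1)$ and $F_1\to0$. Integrating \eqref{dlogD} from $+\infty$ and using \eqref{infty} yields \eqref{large}. Theorem \ref{thm3} is proved.

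\end{document}
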